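\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\lm}{\lambda}
\newcommand{\olm}{\overline\lambda}
\newcommand{\ou}{\overline u}
\newcommand{\ow}{\overline w}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\intp}{\int_0^{2\pi}}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
\begin{large}
\textbf{A Short Proof of Secondary Bifurcation for\\
Heavy Periodic Hydroelastic Travelling Waves}
\end{large}

\vspace{4mm}
Claude. Autonomous unpublished manuscript
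\end{center}

\begin{abstract}
Symmetric periodic waves on deep water under a heavy hyperelastic membrane
depend on two parameters, the wave speed and the drift velocity of the
membrane. Baldi and Toland proved that three sheets of such waves bifurcate
from uniform flow where the dispersion curves of two wave numbers, neither
dividing the other, cross transversally. Two sheets consist of one-mode waves,
and the third meets them in curves of secondary bifurcation points.

We give a short proof in which the Euler--Lagrange equations are never written
out, the stretch of the membrane is not eliminated, and no operator with
variable coefficients has to be inverted explicitly. The Lagrangian is the
integral of a smooth function of six linear expressions in the unknowns, and
only its symmetry and its quadratic part are needed. A single local inverse of
its gradient, modified on the critical modes, gives the bifurcation equations
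together with the evenness, the minimal period and the smoothness of the waves.
\end{abstract}

\begin{small}
\emph{Keywords:} hydroelastic waves, travelling waves, secondary bifurcation,
Wilton ripples, symmetry-breaking.

\emph{Mathematics Subject Classification:} 35R35, 74B20, 74F10, 76B07, 37G40.
\end{small}

\section{Introduction}

Periodic waves that travel steadily on deep water under a heavy elastic
membrane were obtained by Toland \cite{T} as critical points of a Lagrangian
$J$. The symmetric critical points of small amplitude were described by Baldi
and Toland \cite{BT}. Their main result concerns speeds at which the linearized
problem admits two wave numbers, neither of which divides the other. Two sheets
of one-mode waves then bifurcate from uniform flow, and a third sheet, of
two-mode waves, crosses both. The crossings are secondary bifurcations, akin to
those of Wilton ripples \cite{JT}. Our purpose is to prove this result, and the
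accompanying one on simple eigenvalues, by a shorter argument.

Most of the work in \cite{BT} goes into producing a scalar equation. The first
variation of $J$ is computed, and $J$ is modified to remove the mean elevation.
The equation for the profile is integrated twice and transformed by inverting a
singular integral operator with variable coefficients, taken from \cite{BT2}.
The stretch is then eliminated by the implicit function theorem. The resulting
operator is linearized and subjected to a Lyapunov--Schmidt reduction, which is
repeated in spaces of functions with shorter periods. Related models are
treated along similar lines: see \cite{EEW} for waves with critical layers,
\cite{AAS} for interfacial hydroelastic waves, and \cite{ZZ}, where the stretch
is again eliminated first, for a massless membrane over a flow with vorticity.
We know of no other proof for the present model.

Here the scalar equation is dispensed with. Although $J$ is nonlocal, it is the
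integral of an ordinary function of six quantities that are \emph{linear} in
the unknowns. Its gradient is therefore a smooth map which commutes with
translations and reflections, and its linearization is found by completing a
square. Once a projection has been added, the gradient is locally invertible,
and this is the only time that the implicit function theorem is used in a
function space.

The tools are classical. The gradient of a Lagrangian in conformal variables is
the equation used for Stokes waves in \cite{BDT}. Adding a finite-rank operator
is Schmidt's form of the Lyapunov--Schmidt method \cite{VT}, and obtaining
regularity from translations is Angenent's parameter trick \cite{A}. The last
step, in which symmetry allows each bifurcation equation to be divided by an
amplitude, is that of \cite{BT}, and has its roots in \cite{CR,S}. What is new
is the route from $J$ to that step. No result of \cite{BT} or \cite{BT2} is used
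in the proofs.

\subsection*{Physical Problem}

The model is that of \cite{T}. An inviscid fluid of unit density and infinite
depth moves irrotationally, in two dimensions, under gravity $g>0$. It is
covered, without friction, by a membrane whose cross-section is an unshearable
rod of reference density $\rho>0$.

\textbf{Membrane Elasticity.} If the material point $s$ is at $\br(s)$, and
$\vartheta$ is the inclination of $\br_s$, the strains are $\nu=|\br_s|$ and
$\mu=\vartheta_s$. We make two hypotheses.

\smallskip
\noindent\textbf{H1.} The elastic energy per unit reference length is a
$C^\infty$ function $E(\nu,\mu)$ of $\nu>0$ and $\mu\in\R$.

\smallskip
\noindent\textbf{H2.} At $(\nu,\mu)=(1,0)$ we have $E=E_1=E_2=E_{12}=0$,
$E_{11}>0$ and $E_{22}>0$.

\smallskip
\noindent Subscripts indicate partial derivatives, and $E_{11}$, $E_{22}$ will
always mean the values at $(1,0)$.

\textbf{Travelling Waves.} The profile advances with speed $c_0$ while the
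membrane drifts with velocity $d$. The parameters are
\[
\lm_1=\rho(c_0-d)^2>0,\qquad \lm_2=c_0^2>0,\qquad \lm=(\lm_1,\lm_2),
\]
and we assume throughout, as in \cite{BT}, that $\lm_1\neq E_{11}$.

\subsection{The Free-Boundary Problem}

In the frame of the wave one looks for a curve $\mS=\{\br(s)\}$ of height
$\eta$, with $\br(s+2\pi)=\br(s)+(2\pi,0)$, and for a stream function $\psi$.
The latter is harmonic below $\mS$, vanishes on $\mS$, and has gradient
$(0,c_0)$ at infinite depth. The forces along and across $\mS$ must balance:
\begin{equation}\label{phys}
\begin{gathered}
\nu E_1+\mu E_2-E-\tfrac12\lm_1\nu^2-g\rho\eta=\text{constant},\\
\tfrac12\big(\lm_2-|\nabla\psi|^2\big)-g\eta
=\frac1\nu\Big(\frac{(E_2)_s}{\nu}\Big)_{\!s}
-\frac\mu\nu(E_1-\lm_1\nu)+\frac{g\rho\cos\vartheta}{\nu}.
\end{gathered}
\end{equation}
The variational formulation of this problem, by means of the functional
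\eqref{J} below, is derived in \cite{T}. Like \cite{BT}, we start from that
functional. Our theorems are about its critical points, and \eqref{phys} serves
only to interpret them.

\subsection{Bifurcation Picture}

The dispersion relation is $D_j(\lm)=0$, where
\begin{equation}\label{D}
D_j(\lm):=E_{22}j^4-\lm_1j^2-\lm_2j+g+\frac{(g\rho)^2}{\lm_1-E_{11}},
\qquad j=1,2,\dots
\end{equation}
Suppose that at $\lm^*$ it has two roots $k$ and $l$, neither dividing the
other. We show that a small symmetric wave is determined by $\lm$ and by the
coefficients $t=(t_k,t_l)$ of $\cos k\tau$ and $\cos l\tau$ in its elevation,
and that these are subject only to
\[
t_k\big(R_k(t,\lm)-1\big)=0,\qquad t_l\big(R_l(t,\lm)-1\big)=0,
\]
where $R_j$ is smooth and $R_j(0,\lm)=1/(1+D_j(\lm))$. There are four ways to
choose a vanishing factor in each equation. They give the uniform flows, the
two sheets of one-mode waves (Theorem \ref{thm:one}) and, if the dispersion
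curves cross transversally, the sheet of two-mode waves
(Theorem \ref{thm:two}). The remarks that follow Theorem \ref{thm:two} compare
it with the statement in \cite{BT}, whose uniqueness clause needs a small
correction.

\section{Mathematical formulation}

Let $H^m$ be the Sobolev space of real $2\pi$-periodic functions (distributions
if $m<0$), let $\mP$ be the operator that subtracts the mean, and put
\[
X:=H^3\times\mP H^1,\qquad Y:=H^{-1}\times\mP H^1 .
\]
No parity is imposed in these spaces. The $L^2$ pairing of $Y$ with $X$ is
written $\langle\cdot,\cdot\rangle$; an element of $Y$ that annihilates $X$ is
zero. The Hilbert transform is
$\mC e^{ij\tau}=-i\,\mathrm{sgn}(j)e^{ij\tau}$, so $w\mapsto\mC w'$ has symbol
$|j|$.

The surface is parametrized by $(\tau+\mC\eta(\tau),\eta(\tau))$, and the
material coordinate of this point satisfies $ds/d\tau=1+\xi(\tau)$, where $\xi$
has zero mean. A flat membrane floats at height $-\rho$, so we write
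\[
\eta=w-\rho,\qquad p=\mC w',\qquad \Omega^2=(1+p)^2+w'^2 .
\]
For small $(w,\xi)\in X$ the inclination is
$\vartheta=\arctan\big(w'/(1+p)\big)$, and the strains are
\begin{equation}\label{strains}
\nu=\frac{\Omega}{1+\xi},\qquad
\mu=\frac{\vartheta'}{1+\xi}=\frac{(1+p)w''-w'p'}{(1+\xi)\,\Omega^2}.
\end{equation}
The Lagrangian is
\begin{equation}\label{J}
J=\intp\Big\{\frac{\lm_2}2\,\eta p-\frac g2\,\eta^2(1+p)-(1+\xi)E(\nu,\mu)
+\frac{\lm_1}2\,\frac{\Omega^2}{1+\xi}-g\rho\,\eta(1+\xi)\Big\}\,d\tau .
\end{equation}
A \emph{solution} is a small critical point $(w,\xi)\in X$ of $J$, together
with the value of $\lm$. It is \emph{symmetric} if $w$ and $\xi$ are even.

\begin{remark*}
In \cite{BT} the expression $-\mC(\Omega'/\Omega)$ stands in place of
$\vartheta'$. The two are equal. Indeed, $1+p-iw'=\Omega e^{-i\vartheta}$ is
close to $1$ and has no negative frequencies. Hence its logarithm
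$\log\Omega-i\vartheta$ has none either, and so
$-\vartheta'=\mC(\log\Omega)'$. \qed
\end{remark*}

\section{The equations}

Let $n:=p-\xi$. Since $p$, $\xi$ and $n$ have zero mean, and
\[
\frac{\Omega^2}{1+\xi}=1+\xi+2n+\frac{n^2+w'^2}{1+\xi},
\]
substituting $\eta=w-\rho$ in \eqref{J} gives $J=\pi(\lm_1+g\rho^2)-I$, where
$I:=\intp f\,d\tau$ and
\begin{equation}\label{f}
f:=(1+\xi)E(\nu,\mu)-\frac{\lm_1}2\,\frac{n^2+w'^2}{1+\xi}
-\frac{\lm_2}2\,wp+\frac g2\,w^2(1+p)-g\rho\,wn .
\end{equation}
In order to complete a square in the next section, we take as unknown
\begin{equation}\label{zeta}
u=(w,\zeta),\qquad \zeta:=p-\xi-\frac{g\rho}{\beta}\,\mP w,\qquad
\beta:=E_{11}-\lm_1 .
\end{equation}
The substitution $(w,\xi)\mapsto(w,\zeta)$ is a linear isomorphism of $X$ which
depends smoothly on $\lm_1$ and preserves evenness and periods.

Fix $\lm^*\in(0,\infty)^2$ with $\lm_1^*\ne E_{11}$. Let $\Gamma$ be the group
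of maps $\gamma(\tau)=a\pm\tau$, $a\in\R$. It acts isometrically on $X$ and $Y$
by composition.

\begin{lemma}\label{lem:G}
Near $(0,\lm^*)$ in $X\times\R^2$ there is a $C^\infty$ map $G$, with values in
$Y$, such that $d_uI(u,\lm)=\langle G(u,\lm),\cdot\,\rangle$. In particular the
solutions are the zeros of $G$. Moreover,
\[
G(u\circ\gamma,\lm)=G(u,\lm)\circ\gamma\qquad(\gamma\in\Gamma).
\]
\end{lemma}

\begin{proof}
By \eqref{strains} and \eqref{f}, $f=f(\Lambda u,\lm)$, where $f(z,\lm)$ is a
smooth function of $z$ near $0\in\R^6$ and of $\lm$, and
\[
\Lambda u:=(w,\ w',\ p,\ w'',\ p',\ \xi).
\]
The entries of $\Lambda$ are Fourier multipliers, of order at most two in $w$
and of order zero in $\zeta$. Therefore $\Lambda\colon X\to(H^1)^6$ and its
formal adjoint $\Lambda^*\colon(H^1)^6\to Y$ are bounded, and both depend
smoothly on $\lm_1$. Superposition with a smooth function is a $C^\infty$
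operation on the Banach algebra $H^1\subset C^0$. So
\[
G(u,\lm):=\Lambda^*\,\nabla_zf(\Lambda u,\lm)
\]
is smooth, and it represents $d_uI$ by the chain rule.

Replacing $u$ by $u\circ\gamma$ composes each entry of $\Lambda u$ with
$\gamma$ and, if $\gamma$ is a reflection, changes the signs of $w'$ and $p'$.
These two entries occur in $f$ only through $w'^2$ and $w'p'$. Hence
$I(u\circ\gamma,\lm)=I(u,\lm)$. Since $\Gamma$ preserves the pairing,
differentiating this identity gives the last assertion.
\end{proof}

\section{The linearized equation}

Let $D(\lm)\colon H^3\to H^{-1}$ be the operator that multiplies $\cos j\tau$
and $\sin j\tau$ by the number $D_j(\lm)$ in \eqref{D}, for $j\ge1$, and
multiplies constants by $g$.

\begin{lemma}\label{lem:lin}
We have $G(0,\lm)=0$ and $d_uG(0,\lm)(w,\zeta)=(D(\lm)w,\ \beta\zeta)$.
\end{lemma}

\begin{proof}
By \eqref{strains}, $\nu=1+n+O(|z|^2)$ and $\mu=w''+O(|z|^2)$, where
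$z=\Lambda u$. So, by H2,
\[
2f=E_{22}w''^2-\lm_1w'^2-\lm_2wp+gw^2+\beta n^2-2g\rho\,wn+O(|z|^3).
\]
There are no linear terms, whence $G(0,\lm)=0$. Because $n$ has zero mean,
\[
\intp\big(\beta n^2-2g\rho\,wn\big)\,d\tau
=\intp\Big(\beta\zeta^2-\frac{(g\rho)^2}{\beta}(\mP w)^2\Big)\,d\tau .
\]
Thus the quadratic part of $I$ is
$\frac12\langle(D(\lm)w,\beta\zeta),(w,\zeta)\rangle$, and the formula for
$d_uG$ follows by polarization.
\end{proof}

By Descartes' rule of signs, the set of critical wave numbers
\[
K:=\{j\ge1:\ D_j(\lm^*)=0\}
\]
has at most two elements. From now on we suppose that either $K=\{k\}$, or
\begin{equation}\label{nonres}
K=\{k,l\}\quad\text{with}\quad k/l\notin\Z,\quad l/k\notin\Z .
\end{equation}

\section{Reduction to the amplitudes}

Let $V$ be the span of $\cos j\tau$ and $\sin j\tau$, $j\in K$, with the $L^2$
norm. We identify $V$ with the subspace $V\times\{0\}$ of $X$ and of $Y$, and
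write $\Pi$ for the $L^2$-orthogonal projection onto it. Note that $\Pi$
commutes with $\Gamma$. Consider the equation
\begin{equation}\label{loaded}
G(u,\lm)+\Pi u=v,\qquad v\in V .
\end{equation}
One may think of $\Pi u$ as a spring attached to the critical modes, and of $v$
as a load. A wave is a response for which the spring exactly balances the load.

\begin{lemma}\label{lem:U}
There are open balls $B\subset X$ and $B_V\subset V$ centred at $0$, and an
open disc $\mO$ centred at $\lm^*$, such that for $(v,\lm)\in B_V\times\mO$
equation \eqref{loaded} has exactly one solution $u=U(v,\lm)$ in $B$. The map
$U$ is $C^\infty$, and
\begin{itemize}
\item[(a)] $U(v\circ\gamma,\lm)=U(v,\lm)\circ\gamma$ for $\gamma\in\Gamma$;
\item[(b)] $U(0,\lm)=0$, and
$d_vU(0,\lm)\cos j\tau=(1+D_j(\lm))^{-1}\cos j\tau$ for $j\in K$;
\item[(c)] $U(v,\lm)$ is a $C^\infty$ function of $\tau$.
\end{itemize}
\end{lemma}

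\begin{proof}
By Lemma \ref{lem:lin}, $d_uG(0,\lm^*)+\Pi$ acts on $\zeta$ as multiplication
by $\beta\ne0$. It acts on $w$ as a Fourier multiplier whose symbol never
vanishes and is asymptotic to $E_{22}j^4$. It is therefore an isomorphism of
$X$ onto $Y$, and the implicit function theorem gives $U$. We take $\mO$ so
small that $d_uG(0,\lm)+\Pi$ is invertible for $\lm\in\mO$.

The balls are invariant under $\Gamma$, so (a) follows from Lemma \ref{lem:G}
and uniqueness. Uniqueness also gives $U(0,\lm)=0$, and differentiating
\eqref{loaded} completes (b). Finally, $a\mapsto v(\cdot+a)$ is a smooth curve
in $B_V$. By (a), $a\mapsto U(v,\lm)(\cdot+a)$ is a smooth curve in $X$, and
evaluating it at $\tau=0$ gives (c).
\end{proof}

For $t=(t_j)_{j\in K}$ write $v_t:=\sum_{j\in K}t_j\cos j\tau$. If $u$ is even,
then $\Pi u=v_t$ for a unique $t$, and we call the $t_j$ the \emph{amplitudes}
of $u$. Let
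\[
T:=\{t:\ v_t\in B_V\},\qquad \mN:=\{(u,\lm)\in B\times\mO:\ \Pi u\in B_V\}.
\]
Then $T$ is a ball, and $\mN$ is a neighbourhood of $(0,\lm^*)$ in
$X\times\R^2$.

\begin{lemma}[Bifurcation equations]\label{lem:bif}
There are functions $R_j\in C^\infty(T\times\mO)$, $j\in K$, with
$R_j(0,\lm)=1/(1+D_j(\lm))$, such that the symmetric solutions in $\mN$ are
exactly the pairs $(U(v_t,\lm),\lm)$ for which $(t,\lm)\in T\times\mO$ and
\begin{equation}\label{bif}
t_j\big(R_j(t,\lm)-1\big)=0\qquad(j\in K).
\end{equation}
Such a solution has amplitudes $t$, and $u=v_t+O(|t|^2)$ in $X$, uniformly for
$\lm$ near $\lm^*$. If $t\ne0$, the minimal period of $u$, and of $w$, is
$2\pi/\gcd\{j:t_j\neq0\}$.
\end{lemma}

\begin{proof}
A symmetric solution in $\mN$ with amplitudes $t$ satisfies \eqref{loaded} with
$v=v_t$, so it equals $U(v_t,\lm)$. Conversely, $U(v_t,\lm)$ is even by (a), and
by \eqref{loaded} it is a zero of $G$ if and only if $\Pi U(v_t,\lm)=v_t$. This
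condition reads $r_j(t,\lm)=t_j$ for $j\in K$, where the $r_j$ are the
amplitudes of $U(v_t,\lm)$.

We claim that $r_j=0$ when $t_j=0$. If $K=\{j\}$ this is part of (b). If
$K=\{j,m\}$, then $v_t=t_m\cos m\tau$ has period $2\pi/m$, and by (a) so has
$U(v_t,\lm)$. Its frequencies are thus multiples of $m$, and by \eqref{nonres}
$j$ is not among them. This proves the claim. Consequently $r_j=t_jR_j$, where
\[
R_j(t,\lm):=\int_0^1(\partial_{t_j}r_j)(t^\theta,\lm)\,d\theta
\]
and $t^\theta$ is $t$ with $t_j$ replaced by $\theta t_j$. This gives
\eqref{bif}, and (b) gives the value of $R_j(0,\lm)$.

By (b), $(1-\Pi)U(v_t,\lm)$ and its first derivatives in $t$ vanish at $t=0$,
so $u-v_t=(1-\Pi)u=O(|t|^2)$. Lastly, a period of $v_t$ is a period of $u$ by
(a), and a period of $w$ is a period of $v_t=\Pi u$. Hence $u$, $w$ and $v_t$
have the same periods.
\end{proof}

Since $D_j(\lm^*)=0$ for $j\in K$, it follows from \eqref{D} that
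\begin{equation}\label{grad}
R_j(0,\lm^*)=1,\qquad
\nabla_\lm R_j(0,\lm^*)=-\nabla D_j(\lm^*)=(j^2+\alpha^2,\ j),\qquad
\alpha:=\frac{g\rho}{\lm_1^*-E_{11}} .
\end{equation}

\section{Sheets of one-mode waves}

The next theorem covers bifurcation from a simple eigenvalue
\cite[Theorem~7.1]{BT}, as well as the two primary sheets at a double
eigenvalue.

\begin{theorem}\label{thm:one}
Suppose that $K=\{k\}$, or that \eqref{nonres} holds. There are a neighbourhood
$\mU_1$ of $(0,\lm_1^*)$ in $\R^2$ and a function $\olm_2\in C^\infty(\mU_1)$,
with $\olm_2(0,\lm_1^*)=\lm_2^*$, such that
\[
\Sigma_k:=\big\{(U(t_k\cos k\tau,\lm),\lm):\
(t_k,\lm_1)\in\mU_1,\ \lm_2=\olm_2(t_k,\lm_1)\big\}
\]
consists of symmetric solutions. They satisfy $w=t_k\cos k\tau+O(t_k^2)$, and
have minimal period $2\pi/k$ when $t_k\neq0$. Every symmetric solution near
$(0,\lm^*)$ whose only non-zero amplitude is $t_k$ lies on $\Sigma_k$. In
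particular, when $K=\{k\}$, so does every symmetric solution near $(0,\lm^*)$
with $u\ne0$.
\end{theorem}

\begin{proof}
Set the other amplitude, if there is one, equal to zero. Then $R_k=1$ implies
\eqref{bif}, and is equivalent to it when $t_k\ne0$. By \eqref{grad},
$\partial_{\lm_2}R_k(0,\lm^*)=k\neq0$, so near $(0,\lm^*)$ the set $R_k=1$ is
the graph of a smooth function $\olm_2(t_k,\lm_1)$. Now apply
Lemma \ref{lem:bif}.
\end{proof}

\section{Bifurcation from a double eigenvalue}

Under \eqref{nonres}, Theorem \ref{thm:one} provides two sheets, $\Sigma_k$ and
$\Sigma_l$. The third requires the non-degeneracy condition of \cite{BT},
\begin{equation}\label{nondeg}
\Big(\frac{g\rho}{\lm_1^*-E_{11}}\Big)^2\neq kl .
\end{equation}

\begin{theorem}\label{thm:two}
Assume H1 and H2. Let $\lm^*\in(0,\infty)^2$, with $\lm_1^*\ne E_{11}$, and
suppose that $D_k(\lm^*)=D_l(\lm^*)=0$, where neither of $k,l$ divides the
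other and \eqref{nondeg} holds. Then there are neighbourhoods $\mU_2$ of $0$
and $\mO_2$ of $\lm^*$ in $\R^2$, and $C^\infty$ maps
$\olm\colon\mU_2\to\mO_2$ and $\ou=(\ow,\overline\zeta)\colon\mU_2\to X$, with
$\olm(0)=\lm^*$, that have the following properties.
\begin{itemize}
\item[(i)] For every $t=(t_k,t_l)\in\mU_2$, the pair $(\ou(t),\olm(t))$ is a
symmetric solution with amplitudes $t$. It is $C^\infty$ in $\tau$, and
\[
\ow(t)=t_k\cos k\tau+t_l\cos l\tau+O(t_k^2+t_l^2)\quad\text{in }H^3 .
\]
If $t_kt_l\ne0$, its minimal period is $2\pi/\gcd(k,l)$.
\item[(ii)] If $(u,\lm)\in\mN$ is a symmetric solution with amplitudes
$t\in\mU_2$, where $t_kt_l\ne0$ and $\lm\in\mO_2$, then $\lm=\olm(t)$ and
$u=\ou(t)$.
\item[(iii)] Near $(0,\lm^*)$, the symmetric solutions are precisely those with
$u=0$ and those on $\Sigma_k$, $\Sigma_l$ and
$\Sigma:=\{(\ou(t),\olm(t)):t\in\mU_2\}$. There, $\Sigma$ meets $\Sigma_k$ in
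its curve $t_l=0$, and $\Sigma_l$ in its curve $t_k=0$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{grad} and \eqref{nondeg},
\[
\det\frac{\partial(R_k,R_l)}{\partial(\lm_1,\lm_2)}(0,\lm^*)
=(k^2+\alpha^2)l-(l^2+\alpha^2)k=(k-l)(kl-\alpha^2)\neq0 .
\]
So in a neighbourhood $\mU_2\times\mO_2$ of $(0,\lm^*)$ the set $R_k=R_l=1$ is
the graph of a smooth map $\olm$. Put $\ou(t):=U(v_t,\olm(t))$. The equations
$R_k=R_l=1$ imply \eqref{bif}, and are equivalent to it when $t_kt_l\ne0$.
Hence (i) and (ii) follow from Lemma \ref{lem:bif} and Lemma \ref{lem:U}(c).

The solution set of \eqref{bif} is the union of
\[
\{t_k=t_l=0\},\quad\{R_k=1,\ t_l=0\},\quad\{t_k=0,\ R_l=1\},\quad
\{R_k=R_l=1\}.
\]
Near $(0,\lm^*)$ these sets parametrize $\{u=0\}$, $\Sigma_k$, $\Sigma_l$ and
$\Sigma$, respectively, which gives (iii).
\end{proof}

\begin{remark*}
Theorem \ref{thm:two} is \cite[Theorem~8.1]{BT}, stated for the critical points
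themselves. To compare notation, note that in \cite{BT} the profile $w$ has
zero mean, and $J$ is replaced by a functional $J_0$. The latter is the maximum
of $J$ over the elevations $\eta=w+a$, $a\in\R$. Since $J$ is a strictly
concave quadratic in $a$, with maximum at
$a=-\rho-\frac1{2\pi}\intp w\,\mC w'\,d\tau$, the critical points of $J_0$ are
those of $J$ with the mean elevation discarded. The equation $F(w,\lm)=0$ of
\cite{BT} is, by construction, the condition for such a critical point after
$\xi$ has been eliminated, and $\Phi(t_1,t_2,\lm)=0$ says that there is a small
one with amplitudes $(t_1,t_2)$. Thus the maps $w(t_1,t_2)$ and $\olm$ of
\cite{BT} are our $\mP\ow$ and $\olm$. \qed
\end{remark*}

\begin{remark*}
In the arXiv version of \cite{BT}, whose numbering we follow, uniqueness of
$\lm$ is asserted for all $(t_1,t_2)\ne(0,0)$. The proof there gives it for
$t_1t_2\neq0$, as in (ii), and it is false on the axes: for each fixed $t_k$
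the sheet $\Sigma_k$ supplies a whole curve of values of $\lm$. Part (iii) is
the correct statement on the axes. Similarly, the minimal period $2\pi$
announced in \cite{BT} for the two-mode waves requires $k$ and $l$ to be
coprime. \qed
\end{remark*}

\begin{remark*}
The hypotheses can be met for every membrane (compare \cite[Lemma~5.2]{BT}).
With $x=\lm_1-E_{11}$, the equations $D_k=D_l=0$ are equivalent to
\[
\lm_2=(k+l)\big(E_{22}(k^2+l^2)-\lm_1\big),\qquad
x^2-Mx+\frac{(g\rho)^2}{kl}=0,
\]
where $M=E_{22}(k^2+kl+l^2)-E_{11}-g/(kl)$. When $kl$ is large, the quadratic
has two distinct positive roots. The smaller one is less than
$g\rho/\sqrt{kl}$, so it satisfies \eqref{nondeg} and gives $\lm_2>0$. \qed
\end{remark*}

\end{document}
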